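\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Quantization of Frames and Cotype]{Quantization of Frames and Cotype:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casazza, Dilworth, Odell, Schlumprecht and Zs\'ak showed that, under a cotype assumption, a normalized frame of an $n$-dimensional space needs at least on the order of $n\ln n$ vectors if its coefficients can be quantized with a fixed alphabet and a fixed error. We give a short proof from first principles. It uses no ellipsoids, volume ratio theorems or $K$-convexity, and it gives an explicit threshold for the dimension.
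\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S:1}

A signal which has been expanded in a frame can be stored digitally only after its coefficients have been replaced by letters of a finite alphabet. Redundancy helps to keep the resulting error small, as in the quantization of oversampled band-limited functions \cite{DD}. One would like to know how much redundancy is needed, and the answer depends on the norm in which the error is measured.

Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ} studied quantization for bases and minimal systems in Banach spaces. Together with Casazza they then turned to frames \cite{CDOSZ}. The main theorem of the latter paper \cite[Theorem 5.8]{CDOSZ} concerns a frame of $N$ unit vectors $x_i$ in an $n$-dimensional space $X$. Suppose that each sum $\sum a_ix_i$ with $|a_i|\le1$ is within distance $1$ of a sum whose coefficients are integer multiples of $\delta$ in $[-C,C]$. Then
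\begin{equation}\label{E:1.1}
N\ge \frac{n\ln n}{2q\ln(1+2C/\delta)},
\end{equation}
provided that $n$ is large in terms of $q$, $C/\delta$, the cotype $q$ constant of $X$ and the projection constant of the frame. The order $n\ln n$ is attained \cite[Proposition 5.9]{CDOSZ}.

The original proof is the only one we know of. It embeds $X$ in an associated sequence space and compares two volumes with that of the John ellipsoid. One comparison rests on a theorem about minimal-volume projections of cubes \cite[Theorem 5.7]{CDOSZ}. The other is a volume ratio estimate \cite[Theorem 5.4]{CDOSZ}, which in turn combines a bound in terms of the type of $X^*$, the duality of type and cotype, and Pisier's logarithmic estimate for the $K$-convexity constant.

We shall prove \eqref{E:1.1} without any of these results, using only linear algebra and basic facts about integrals and orthonormal expansions. The main point is that the Rademacher projection need not be estimated at all. If an odd function from $\{-1,1\}^n$ to the unit ball of $X$ is averaged over all but $n^{2/3}$ randomly chosen variables, then it is already linear up to an error of mean square at most $1$. The definition of cotype then applies to it directly.

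Section \ref{S:2} contains the definitions. In section \ref{S:3} we prove a lower and an upper estimate for Rademacher averages. In section \ref{S:4} we apply them to $n$ of the frame functionals, selected by a principal minor, and obtain \eqref{E:1.1} and its consequence for bases. We also show there that the threshold for $n$ has to depend on $q$, a dependence which is missing from the statement in \cite{CDOSZ}. The last section discusses the constant in \eqref{E:1.1}.

Scalars are real and spaces are nonzero. We write $B_X$ for the closed unit ball of $X$, $|\cdot|$ for the Euclidean norm and $\Vol$ for Lebesgue measure. The symbol $\E$ stands for the average over a vector of signs $\sigma=(\sigma_i)$. The {\em Walsh functions} $\sigma_I=\prod_{i\in I}\sigma_i$, $I\subset\{1,\dots,n\}$, form an orthonormal basis of $L_2(\{-1,1\}^n)$.

\section{Frames, Quantization and Cotype}\label{S:2}

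Our terminology is that of \cite{CDOSZ}.

\begin{defin}\label{D:2.1}
A {\em frame} of a finite dimensional space $X$ is a family $(x_i,f_i)_{i=1}^N$ in $X\times X^*$ such that $x=\sum_{i=1}^Nf_i(x)x_i$ for all $x\in X$. Its {\em projection constant} is
$$K=\max_{x\in B_X}\ \max_{j\le l}\Big\|\sum_{i=j}^l f_i(x)x_i\Big\|.$$
Taking $j=l$ shows that $\|f_i\|\,\|x_i\|\le K$ for all $i$, which is all we shall need to know about $K$.
\end{defin}

\begin{defin}\label{D:2.2}
Let $\vp,\delta,C>0$. A frame $(x_i,f_i)_{i=1}^N$ has the {\em $(\vp,\delta,C)$-Bounded Coefficient Net Quantization Property}, or $(\vp,\delta,C)$-BCNQP, if to each $(a_i)\in[-1,1]^N$ there correspond integers $k_i$ with $|k_i|\le C/\delta$ and
$$\Big\|\sum_{i=1}^N(a_i-\delta k_i)x_i\Big\|\le\vp.$$
\end{defin}

\begin{defin}\label{D:2.3}
For $2\le q<\infty$, the {\em cotype $q$ constant} $C_q(X)$ is the least $c\in[1,\infty]$ such that all finite sequences $(y_i)$ in $X$ satisfy
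$$\Big(\sum\|y_i\|^q\Big)^{1/q}\le c\Big(\E\Big\|\sum\sigma_iy_i\Big\|^2\Big)^{1/2}.$$
\end{defin}

\section{Two Estimates for Rademacher Averages}\label{S:3}

The first estimate is the known Rademacher analogue of Urysohn's inequality; see Pajor \cite{Pa} and Carl and Pajor \cite{CP}. We include its short proof.

\begin{prop}\label{P:3.1}
For a nonempty compact set $B\subset\R^n$ put $w(B)=\E\max_{x\in B}\sum_{i=1}^n\sigma_ix(i)$. Then
$$\Vol(B)\le \frac{(2w(B))^n}{n!}.$$
\end{prop}

\begin{proof}
We use induction on $n$. If $n=1$, then $2w(B)=\max B-\min B$. Let $n>1$, $w=w(B)$ and $B_t=\{y\in\R^{n-1}:(y,t)\in B\}$. Only nonempty slices are considered below. Maximizing over the slice at height $s$ when $\sigma_n=1$, and over the slice at height $t$ when $\sigma_n=-1$, we get
$$\big(w(B_s)+s\big)+\big(w(B_t)-t\big)\le 2w.$$
Define $c$ by $w+c=\sup_s(w(B_s)+s)$. Then $w(B_t)+t\le w+c$ and $w(B_t)-t\le w-c$, so that $0\le w(B_t)\le w-|t-c|$. By the induction hypothesis,
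$$\Vol(B)\le\int_{c-w}^{c+w}\frac{\big(2(w-|t-c|)\big)^{n-1}}{(n-1)!}\,dt=\frac{(2w)^n}{n!}.$$
\end{proof}

The second estimate takes the place of $K$-convexity. Its proof combines two familiar devices. Random restriction is a standard way of suppressing Walsh terms of high degree in the study of Boolean functions (cf.\ \cite{LMN}). The factorization through $\ell_2^d$ is the one commonly used to compute the $2$-summing norm of the identity of a finite dimensional space (cf.\ \cite[Chapter 4]{DJT}).

\begin{prop}\label{P:3.2}
If $\dim(X)=n$, $g_1,\dots,g_n\in B_{X^*}$ and $2\le q<\infty$, then
$$\E\Big\|\sum_{i=1}^n\sigma_ig_i\Big\|\le 3\,C_q(X)\,n^{1-\frac2{3q}}.$$
\end{prop}

\begin{proof}
For each $\sigma$ choose a unit vector $F(\sigma)\in X$ at which $\sum\sigma_ig_i$ is maximal, and do so in such a way that $F(-\sigma)=-F(\sigma)$. With $y_i=\E(\sigma_iF)$ we have
\begin{equation}\label{E:3.2.1}
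\E\Big\|\sum_{i=1}^n\sigma_ig_i\Big\|=\sum_{i=1}^ng_i(y_i)\le\sum_{i=1}^n\|y_i\|.
\end{equation}
Let $\Phi=(\phi_1,\dots,\phi_d)$ be an orthonormal basis of the subspace $\{g\circ F:g\in X^*\}$ of $L_2(\{-1,1\}^n)$, so that $d\le n$. The operator
$$u:\ell_2^d\to X,\qquad u(a)=\E\big(\langle a,\Phi\rangle F\big),$$
has norm at most $1$, and expanding each $g\circ F$ in this basis shows that $F=u\circ\Phi$. Write $\Phi=\sum_I\sigma_Iv_I$ with $v_I\in\ell_2^d$. Then $u(v_{\{i\}})=y_i$ and $\sum_I|v_I|^2=\E|\Phi|^2\le n$. Since $\Phi$ is odd, $v_I=0$ whenever $\#I$ is even.

Let $J\subset\{1,\dots,n\}$ have $m=\lfloor n^{2/3}\rfloor$ elements. Averaging $F$ over the signs outside $J$ gives
\begin{equation}\label{E:3.2.2}
\sum_{i\in J}\sigma_iy_i+u\Big(\sum_{I\subset J,\ \#I\ge3}\sigma_Iv_I\Big)\in B_X\quad\text{for all }\sigma.
\end{equation}
The second term has $L_2(X)$-norm at most $\rho_J=\big(\sum_{I\subset J,\,\#I\ge3}|v_I|^2\big)^{1/2}$. Hence, by H\"older's inequality and the definition of cotype,
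\begin{equation}\label{E:3.2.3}
\sum_{i\in J}\|y_i\|\le m^{1-1/q}\,C_q(X)\,(1+\rho_J).
\end{equation}
Now choose $J$ uniformly at random among the sets of size $m$. It contains a given $I$ with probability at most $(m/n)^{\#I}$, so the mean of $\rho_J^2$ is at most $(m/n)^3n\le1$. Thus the mean of $\rho_J$ is at most $1$, and averaging \eqref{E:3.2.3} yields
$$\frac mn\sum_{i=1}^n\|y_i\|\le 2\,m^{1-1/q}\,C_q(X).$$
Since $m\ge n^{2/3}/2$ and $2\cdot2^{1/q}<3$, the claim follows from \eqref{E:3.2.1}.
\end{proof}

\section{The Length of Frames with the BCNQP}\label{S:4}

We can now prove the theorem of \cite{CDOSZ}, which is part (b) below. Part (a) holds in every dimension and requires no normalization.

\begin{thm}\label{T:4.1}
Let $(x_i,f_i)_{i=1}^N$ be a frame of an $n$-dimensional Banach space $X$, with projection constant $K$ and with the $(\vp,\delta,C)$-BCNQP. Let $2\le q<\infty$.
\begin{enumerate}
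\item[a)] With $L=1+2C/\delta$ and $b=\max_i\|f_i\|$,
\begin{equation}\label{E:4.1.1}
n^{\frac2{3q}}\le 3e^2\,\vp\, b\,C_q(X)\,\frac Nn\,L^{N/n}.
\end{equation}
\item[b)] If $\|x_i\|=1$ for all $i$, $\vp=1$ and $0<\delta\le1\le C$, then
$$N\ge\frac{n\ln n}{2q\ln(1+2C/\delta)}\quad\text{ whenever }\quad n\ge\big(50\,K\,C_q(X)\big)^{12q}.$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) By the frame identity, the $N\times N$ matrix $P=(f_i(x_j))$ is idempotent and has trace $n$. Therefore $\det(\mathrm{Id}+tP)=(1+t)^n$. Comparing the coefficients of $t^n$, we see that the principal $n\times n$ minors of $P$ add up to $1$. So there is a set $A$ of $n$ indices for which $P_A=(f_i(x_j))_{i,j\in A}$ has determinant at least $\binom Nn^{-1}\ge n!/N^n$.

Define $U:X\to\R^A$ by $U(x)=(f_i(x))_{i\in A}$. Since $U(\sum_{j\in A}a_jx_j)=P_Aa$, the BCNQP implies that $P_A([-1,1]^A)$ is covered by at most $L^N$ translates of $\vp U(B_X)$. By Proposition \ref{P:3.1},
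$$\frac{2^nn!}{N^n}\le L^N\,\frac{(2\vp w)^n}{n!},\quad\text{ where }\quad w=w(U(B_X))=\E\Big\|\sum_{i\in A}\sigma_if_i\Big\|.$$
Taking $n$th roots and using $n!\ge(n/e)^n$, we obtain $n^2\le e^2\vp wNL^{N/n}$. Proposition \ref{P:3.2} gives $w\le3bC_q(X)n^{1-\frac2{3q}}$, and \eqref{E:4.1.1} follows.

(b) Here $b\le K$ and $L\ge3$, and so $r=N/n$ satisfies $r\le\frac6e\,e^{r/6}\le\frac6e\,L^{r/6}$. As $18e<50$, part (a) and the assumption on $n$ give
$$n^{\frac2{3q}}\le50\,K\,C_q(X)\,L^{7r/6}\le n^{\frac1{12q}}L^{7r/6}.$$
Hence $L^r\ge n^{\frac1{2q}}$, and it remains to take logarithms.
\end{proof}

In \cite[Theorem 5.8]{CDOSZ} the threshold is written as $n_0(C/\delta,KC_q(X))$. However, the last step of the proof given there absorbs $\ln\ln n$ into $(\ln n)/2q$, so the statement has to be read with $q$ fixed. The following example shows that it is false otherwise. It also shows that the exponential growth in $q$ of our threshold cannot be avoided.

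\begin{ex}\label{Ex:4.2}
Let $q\ge2$ be an integer, $n=125^q$ and $X=\ell_\infty^n$. For every finite sequence $(y_i)$ in $X$,
$$\sum_i\|y_i\|^q\le\sum_{j=1}^n\Big(\sum_iy_i(j)^2\Big)^{q/2}\le n\Big(\E\Big\|\sum_i\sigma_iy_i\Big\|^2\Big)^{q/2},$$
with equality for the unit vector basis. Thus $C_q(X)=n^{1/q}=125$. This basis, with its coordinate functionals, is a frame with $N=n$ and $K=1$, and it has the $(1,\frac12,1)$-BCNQP. The right side of \eqref{E:1.1} equals $3n/2$. So \eqref{E:1.1} fails in dimension $125^q$, although $(C/\delta,KC_q(X))=(2,125)$ for every $q$.
\end{ex}

We turn to infinite dimensional spaces. A basis $(x_i)$ has the {\em Net Quantization Property} (NQP) of \cite{DOSZ} if, for some $\vp,\delta>0$, each finite linear combination of the $x_i$ lies within $\vp$ of a finite sum $\sum\delta k_ix_i$ with integers $k_i$. It is {\em semi-normalized} if $0<\inf\|x_i\|\le\sup\|x_i\|<\infty$. The next result is \cite[Corollary 5.15]{CDOSZ}.

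\begin{cor}\label{C:4.3}
If $X$ is infinite dimensional and $C_q(X)<\infty$ for some $q<\infty$, then no semi-normalized basis of $X$ has the NQP. This applies in particular to $X=\ell_1$.
\end{cor}

\begin{proof}
Suppose that $(x_i)$ is such a basis, with parameters $\vp$ and $\delta$, basis constant $M$ and coordinate functionals $(f_i)$. Then $b=\sup\|f_i\|<\infty$. If $\sum\delta k_ix_i$ is within $\vp$ of $\sum_{i\le n}a_ix_i$, where $|a_i|\le1$, then $|\delta k_i|\le1+b\vp$ and $\|\sum_{i\le n}(a_i-\delta k_i)x_i\|\le M\vp$. Hence $(x_i,f_i)_{i=1}^n$, viewed as a frame of the span of $x_1,\dots,x_n$, has the $(M\vp,\delta,1+b\vp)$-BCNQP. Now \eqref{E:4.1.1} with $N=n$ bounds $n^{\frac2{3q}}$ independently of $n$, a contradiction.
\end{proof}

\section{Concluding remarks and an open problem}\label{S:5}

The last display in the proof of \cite[Theorem 5.8]{CDOSZ} shows a little more than is stated there: the factor $\frac12$ in \eqref{E:1.1} may be replaced by any $\theta<1$. Our method gives this as well, if one cancels finitely many Walsh degrees before sampling. The cancellation is a rudimentary form of the multiplier argument in Pisier's estimate \cite[Theorem 2.5]{Pi}.

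\begin{remark}\label{R:5.1}
Let $0<\theta<1$ and fix an integer $l\ge3$ with $\gamma=1-1/l>\theta$. Solving a Vandermonde system, choose $c_1,\dots,c_l$ so that $\lambda(s)=\sum_{j=1}^lc_j(j/l)^s$ equals $1$ for $s=1$ and vanishes for all other $s\in\{0,\dots,l-1\}$. Put $D=\sum|c_j|$, so that $|\lambda(s)|\le D$ for all $s\ge0$.

In the proof of Proposition \ref{P:3.2}, the Walsh expansion extends $F$ to a function on $[-1,1]^n$ which is affine in each variable, and hence takes its values in $B_X$. Therefore
$$G(\sigma)=\sum_{j=1}^lc_jF(j\sigma/l)=\sum_{i=1}^n\sigma_iy_i+u\Big(\sum_{\#I\ge l}\lambda(\#I)\sigma_Iv_I\Big)\in D\cdot B_X.$$
Use $G$ instead of $F$ in \eqref{E:3.2.2}, and take $m=\lfloor n^\gamma\rfloor$. The remainder now has mean square at most $D^2(m/n)^ln\le D^2$, and the bound in Proposition \ref{P:3.2} becomes $3DC_q(X)n^{1-\gamma/q}$. For a frame as in Theorem \ref{T:4.1}(b), with $r=N/n$ and $t=n^{1/q}$, the proof of \eqref{E:4.1.1} then gives
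$$t^\gamma\le3e^2DKC_q(X)\,rL^r.$$
If $L^r<t^\theta$, then $r\le\ln t$, and so $t^{\gamma-\theta}\le3e^2DKC_q(X)\ln t$. This bounds $t$ by a number $t_0$ depending only on $\theta$ and $KC_q(X)$. Consequently
$$N\ge\frac{\theta\, n\ln n}{q\ln(1+2C/\delta)}\quad\text{ whenever }n>t_0^{\,q}.$$
\end{remark}

The argument does not reach $\gamma=1$. For $q=2$ and $N$ proportional to $n$, an estimate with that exponent is the subject of a separate result, \cite[Theorem 5.12]{CDOSZ}. Its proof uses the volume ratio theorem for spaces of cotype $2$, and we have not reproved it here.

\begin{prob}\label{Prob:5.2}
Does \eqref{E:4.1.1} remain true with $n^{1/q}$ on the left side, if $3e^2$ is replaced by a constant depending only on $q$?
\end{prob}

\end{document}
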